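\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\def\AA{\mathcal A}
\def\FF{\mathcal F}
\def\GG{\mathcal G}
\def\HH{\mathcal H}

\title[3-wise $t$-intersecting families]
{A short proof of the measure bound for 3-wise $t$-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A family of sets is $3$-wise $t$-intersecting if any three of its members
share at least $t$ points. Tokushige proved that for $t\geq15$ and
$p\leq 2/(\sqrt{4t+9}-1)$ such a family has $p$-biased measure at most $p^t$,
and he determined when equality holds. We prove this theorem for all
$t\geq 10$ by one short induction, which uses only shifting and Bernoulli's
inequality. We also show that a family of measure at least $0.998p^t$ lies
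inside one of the two extremal configurations.
\end{abstract}
\maketitle

\section{Introduction}
Write $[n]=\{1,\ldots,n\}$ and $[a,b]=\{a,a+1,\ldots,b\}$. A family
$\GG\subset2^{[n]}$ is called $r$-wise $t$-intersecting if any $r$ of its
members, not necessarily distinct, have at least $t$ points in common.
For $0<p<1$ and $q=1-p$, the $p$-biased measure of $\GG$ is
\[
 \mu_p(\GG):=\sum_{G\in\GG}p^{|G|}q^{n-|G|}.
\]
For a family on another ground set, $\mu_p$ is taken with respect to that set.

The problem of maximizing $\mu_p$ over $r$-wise $t$-intersecting families is
the weighted form of a problem of Erd\H{o}s, Ko and Rado \cite{EKR}.
For $r=2$ it is solved by the Ahlswede--Khachatrian theorem and its weighted
version \cite{AK,Filmus}. Here we consider $r=3$, where the natural candidates
are
\[
 \FF_s^t:=\{F\subset[n]:|F\cap[t+3s]|\geq t+2s\}\qquad(t+3s\leq n).
\]
We write $\GG\cong\FF$, and call $\GG$ a copy of $\FF$, if the two families
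differ by a permutation of $[n]$. The first two candidates have measures
\begin{equation}\label{eq:F1}
 \mu_p(\FF_0^t)=p^t,\qquad
 \mu_p(\FF_1^t)=\bigl(p^3+(t+3)p^2q\bigr)p^t.
\end{equation}
Hence $\mu_p(\FF_1^t)\leq p^t$ exactly when $(t+2)p^2\leq p+1$, that is, when
\[
 p\leq p_0=p_0(t):=\frac2{\sqrt{4t+9}-1},
\]
with equality only at $p=p_0$. Our aim is a short proof of the following
result, which is due to Tokushige \cite{T2023} for $t\geq15$.

\begin{thm}\label{thm1}
Suppose that $t\geq10$ and $0<p\leq p_0$. Every $3$-wise $t$-intersecting
family $\GG\subset2^{[n]}$ satisfies $\mu_p(\GG)\leq p^t$. The families
attaining this bound are the copies of $\FF_0^t$ and, when $p=p_0$, the
copies of $\FF_1^t$.
\end{thm}

The proof in \cite{T2023} uses Frankl's random walk method \cite{F87}. It
distinguishes several cases according to where the walks touch a line, and
ends with an appendix of numerical estimates. Recently Kupavskii and Shubin
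\cite{KS} proved that for all $r$, $t$ and $p\leq\frac12$ the maximum is
attained by one of the natural candidates. This gives the inequality of
Theorem~\ref{thm1} for $t\geq4$; they do not write out the case of equality.
Their proof projects the family at random onto fewer coordinates, and then
repairs the projection by adding and deleting sets. For $p=\frac12$ and for
uniform families see also Frankl and Wang \cite{FW}, Frankl, Wang, Yang and
Zhang \cite{FWYZ}, and Ma \cite{Ma}. The theorem of \cite{KS} is far more
general than ours, so what is new in Theorem~\ref{thm1} is the proof. It needs
no random walks or projections, and the families $\FF_s^t$ with $s\geq2$ play
no part in it.

The idea is as follows. Splitting a shifted family at its first point gives
Frankl's recursion $m(u)\leq p\,m(u-1)+q\,m(u+2)$ for the maximum measure of
$3$-wise $u$-intersecting families, cf.\ \cite{F87,F91}. Started from
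$m(0)=1$, it gives a bound which for $p=p_0$ and large $t$ is too big by a
factor of about $e$. We run the recursion only on families that are also
$2$-wise $(u+1)$-intersecting. This extra property passes to the parts unless
the family lies in a copy of $\FF_1^u$, and it lowers the starting value from
$1$ to $\frac13<\frac1e$. The exceptional families do no harm, because
$\mu_p(\FF_1^u)/p^u$ is linear in $u$ and stays below a suitable exponential
function.

The closest earlier argument that we know is in \cite[Section~3]{Tstab}, which
builds on \cite{F91,T2007b}. There too a shifted family is cut into parts that
are shown to be $2$-wise intersecting to a high degree, with a gain of one if
the family is not contained in $\FF_h^t$ for the relevant $h$. The parts are
then estimated by known bounds for $2$-wise intersecting families, in several
ranges of $h$. Claim~\ref{claim:parts} below is a variant of the case $h=1$.
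Our contribution is to put it in a form that can be iterated, and to choose
the function that closes the induction.

The same induction gives a stability result.

\begin{thm}\label{thm2}
Suppose that $t\geq10$ and $0<p\leq p_0$. If $\GG\subset2^{[n]}$ is $3$-wise
$t$-intersecting and $\mu_p(\GG)\geq0.998p^t$, then $\GG$ is contained in a
copy of $\FF_0^t$ or of $\FF_1^t$.
\end{thm}

This confirms Conjecture~1 of \cite{T2023} for $t\geq10$. In \cite{Tstab} that
conjecture was proved for $t\geq241$, with a better constant, and disproved
for $t=2,3$. Theorem~\ref{thm2} is not used in the proof of
Theorem~\ref{thm1}.

\section{Preliminaries}
We abbreviate $A\cup\{x\}$ and $A\setminus\{x\}$ to $A+x$ and $A-x$.
For $K\subset[n]$ put
\[
 \FF(K):=\{F\subset[n]:|K\setminus F|\leq1\}.
\]
The copies of $\FF_1^u$ are the families $\FF(K)$ with $|K|=u+3$.

For $i<j$, the shift $\sigma_{i,j}$ replaces each $G\in\GG$ such that $j\in G$,
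$i\notin G$ and $G-j+i\notin\GG$ by $G-j+i$, and keeps the other members.
A family is shifted if no shift changes it. We quote only the following
classical facts (see \cite{F87}): a shift preserves $|\GG|$, $\mu_p(\GG)$ and
the property of being $r$-wise $t$-intersecting, and every family becomes
shifted after a suitable finite sequence of shifts.

The first lemma is well known.

\begin{lemma}\label{la1}
Let $p\leq\frac13$, and let $\AA_1,\AA_2,\AA_3\subset2^{[n]}$ be such that
every member of $\AA_i$ meets every member of $\AA_j$ whenever $i\neq j$. Then
$\sum_i\mu_p(\AA_i)\leq1$. In particular, a $2$-wise $1$-intersecting family
has measure at most $\frac13$.
\end{lemma}

\begin{proof}
Put each point independently into at most one of three sets $X_1,X_2,X_3$,
choosing each set with probability $p$. The three events $X_i\in\AA_i$ are
mutually exclusive and have probabilities $\mu_p(\AA_i)$.
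\end{proof}

\begin{lemma}\label{la2}
Let $\GG$ be shifted and $3$-wise $u$-intersecting. Suppose that $A,B\in\GG$
both miss a point $j\in[u]$, and put $K=(A\cap B)+j$. Then
$|C\cap K|\geq u+2$ for every $C\in\GG$.
\end{lemma}

\begin{proof}
The set $A\cap B\cap C$ has at least $u\geq j$ points and misses $j$, so it
contains some $x>j$. Then $A':=A-x+j\in\GG$. For the same reason
$A'\cap B\cap C$ contains some $y>j$, and $B':=B-y+j\in\GG$. Now $x$ and $y$
are distinct points of $C\cap K$, and $A'\cap B'=K-x-y$. Thus
$u\leq|A'\cap B'\cap C|=|C\cap K|-2$.
\end{proof}

The next lemma, a special case of Lemma~6 of \cite{T2023} with a different
hypothesis, is needed only for the case of equality.

\begin{lemma}\label{la3}
If $\GG$ is $2$-wise $(t+1)$-intersecting and
$\sigma_{i,j}(\GG)\cong\FF_1^t$, then $\GG\cong\FF_1^t$.
\end{lemma}

\begin{proof}
Let $\sigma_{i,j}(\GG)=\FF(K)$, where $|K|=t+3$. Since $|\GG|=|\FF_1^t|$, it
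is enough to find a copy of $\FF_1^t$ containing $\GG$. We may assume that
$i\in K$ and $j\notin K$, for otherwise the shift does not increase any
$|G\cap K|$, and $\GG\subset\FF(K)$.

Put $L=K-i$. Then $L\in\GG$, and for each $x\in L$ the family $\GG$ contains
$L-x+i$ or $L-x+j$. For $x\neq y$ the sets $L-x+i$ and $L-y+j$ share only $t$
points, so the same alternative holds for all $x$. Hence, for $K'=L+i$ or for
$K'=L+j$, all the sets $K'-x$ with $x\in K'$ are in $\GG$. Every $G\in\GG$
meets each of them in at least $t+1$ points. Taking $x\in G\cap K'$ we get
$|G\cap K'|\geq t+2$, so $\GG\subset\FF(K')$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}
Fix $t\geq10$ and $0<p\leq p_0(t)$, so that $p\leq p_0(10)=\frac13$. Put
\[
 \gamma:=1+\frac1t,\qquad \phi(u):=1.05\,\gamma^{u-t}.
\]
Then $\phi(t)=1.05$ and $\phi(0)>1.05/e>0.386$.

\begin{claim}\label{claim:phi}
For every integer $u\geq0$ we have
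\begin{align}
 p^2q\,\phi(u+3)&\leq\phi(u+1)-\phi(u),\label{eq:a}\\
 p^3+(u+3)p^2q&\leq\phi(u).\label{eq:b}
\end{align}
\end{claim}

\begin{proof}
Let $q_0=1-p_0$. We have $p_0^3+(t+3)p_0^2q_0=1$ and
$p_0/q_0=(\sqrt{4t+9}+3)/(2t)\geq5/t$. Since $p^2q$ increases on
$(0,\frac13]$, it follows that
\[
 \frac1{p^2q}\geq\frac1{p_0^2q_0}=t+3+\frac{p_0}{q_0}
 \geq t+3+\frac3t+\frac1{t^2}=t\gamma^3.
\]
Thus $p^2q\gamma^3\leq\gamma-1$, which is \eqref{eq:a}.

By Bernoulli's inequality, $m/t=1+(m-t)/t\leq\gamma^{m-t}$ for every
integer~$m$. Using $p\leq q/2$, and averaging the cases $m=u+3$ and $m=u+4$,
we get
\[
 p^3+(u+3)p^2q\leq\Bigl(u+\frac72\Bigr)p^2q
 \leq\frac{u+7/2}{t\gamma^3}\leq\frac{1+\gamma}2\,\gamma^{u-t}\leq\phi(u).
 \qedhere
\]
\end{proof}

Call a family \emph{$u$-strong} if it is both $3$-wise $u$-intersecting and
$2$-wise $(u+1)$-intersecting.

\begin{prop}\label{prop}
Let $u\geq1$, and let $\GG\subset2^{[n]}$ be shifted and $u$-strong. Then
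$\mu_p(\GG)\leq\phi(u)p^u$. If $\GG$ lies in no copy of $\FF_1^u$, then
\[
 \mu_p(\GG)<\bigl(\phi(u)-0.052\bigr)p^u.
\]
\end{prop}

\begin{proof}
We use induction on $n$, for all $u$ at once. If $n\leq u$ then $\GG$ is empty
and both bounds hold, so let $n>u$. If $\GG$ lies in a copy of $\FF_1^u$, then
we are done by \eqref{eq:F1} and \eqref{eq:b}. Assume that it does not.
Sort the members of $\GG$ by the first point of $[u]$ that they miss, if any:
\begin{align*}
 \GG_j&:=\{G\setminus[j]:G\in\GG,\ G\cap[j]=[j-1]\}\subset2^{[j+1,n]}
 \qquad(1\leq j\leq u),\\
 \GG_*&:=\{G\setminus[u]:[u]\subset G\in\GG\}\subset2^{[u+1,n]}.
\end{align*}

\begin{claim}\label{claim:parts}
Each $\GG_j$ is shifted and $(u-j+3)$-strong.
\end{claim}

\begin{proof}
Shiftedness is inherited from $\GG$. Let $A,B,C\in\GG$ all meet $[j]$ in
$[j-1]$, and put $K=(A\cap B)+j$. Lemma~\ref{la2} gives
$|A\cap B\cap C|=|C\cap K|\geq u+2$. If $|A\cap B|=u+2$, then $|K|=u+3$, and
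the same lemma gives $\GG\subset\FF(K)$, contrary to our assumption. So
$|A\cap B|\geq u+3$. Removing the $j-1$ common points of $[j-1]$ proves the
claim.
\end{proof}

By the induction hypothesis, $\mu_p(\GG_j)\leq\phi(u-j+3)p^{u-j+3}$. Since
$\GG$ is $2$-wise $(u+1)$-intersecting, any two members of $\GG_*$ meet, and
$\mu_p(\GG_*)\leq\frac13$ by Lemma~\ref{la1}. Therefore
\begin{align*}
 \mu_p(\GG)&=p^u\mu_p(\GG_*)+\sum_{j=1}^up^{j-1}q\,\mu_p(\GG_j)\\
 &\leq p^u\Bigl(\frac13+\sum_{m=0}^{u-1}p^2q\,\phi(m+3)\Bigr)
 \leq p^u\Bigl(\frac13+\phi(u)-\phi(0)\Bigr),
\end{align*}
where the last sum telescopes by \eqref{eq:a}. As $\phi(0)-\frac13>0.052$, the
proposition follows.
\end{proof}

Now let $\GG$ be any $3$-wise $t$-intersecting family. If $|A\cap B|=t$ for
some $A,B\in\GG$, then every member of $\GG$ contains $A\cap B$. So $\GG$ lies
in a copy of $\FF_0^t$, and $\mu_p(\GG)\leq p^t$ with equality only if $\GG$
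is that copy.

Otherwise $\GG$ is $t$-strong, and a sequence of shifts turns it into a
shifted $t$-strong family $\HH$ of the same measure. By
Proposition~\ref{prop} with $u=t$,
\begin{equation}\label{eq:alt}
 \mu_p(\HH)<0.998p^t\quad\text{or}\quad
 \HH\text{ lies in a copy of }\FF_1^t.
\end{equation}
In both cases $\mu_p(\GG)\leq p^t$. Equality forces $p=p_0$ and
$\HH\cong\FF_1^t$, and then $\GG\cong\FF_1^t$ by Lemma~\ref{la3}, applied to
the shifts in reverse order. Conversely, the families listed in the theorem
have measure $p^t$ by \eqref{eq:F1}. \qed

\section{Proof of Theorem~\ref{thm2}}
As above we may assume that $\GG$ is $t$-strong. By \eqref{eq:alt}, some
sequence of shifts takes it into a copy of $\FF_1^t$. It remains to undo these
shifts one at a time, which the following claim allows. Similar statements
appear in \cite{Tstab} for maximal families and in \cite[Lemma~3.2]{Ma} for
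$p=\frac12$, and our argument is close to the latter.

\begin{claim}
Let $\GG$ be $3$-wise $t$-intersecting with $\mu_p(\GG)>\frac45p^t$. If
$\HH=\sigma_{i,j}(\GG)$ lies in a copy of $\FF_1^t$, then so does $\GG$.
\end{claim}

\begin{proof}
Let $\HH\subset\FF(K)$ with $|K|=t+3$, and suppose that $\GG$ lies in no copy
of $\FF_1^t$. As in Lemma~\ref{la3} we have $i\in K$ and $j\notin K$.
Put $L=K-i$. The shift does not affect $L$, so each member of $\GG$ misses at
most one point of $L$. For each $a\in\{i,j\}$ we have
$\GG\not\subset\FF(L+a)$, so some $G_a\in\GG$ misses both $a$ and a point
$x_a\in L$. Choose a $t$-element set $Z\subset L\setminus\{x_i,x_j\}$, and for
$z\in Z$ put
\[
 \HH_z:=\{U\subset R:(K-z)\cup U\in\HH\},\quad
 \text{where }R=[n]\setminus(K+j).
\]

Let $U\in\HH_z$ and $U'\in\HH_{z'}$ with $z\neq z'$. Then $\GG$ contains sets
$A=(L-z+a)\cup U$ and $A'=(L-z'+a')\cup U'$ for some $a,a'\in\{i,j\}$, and
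\[
 A\cap A'\cap G_a\subset\bigl(L\setminus\{z,z',x_a\}\bigr)\cup(U\cap U').
\]
Since $|L|-3=t-1$, the sets $U$ and $U'$ must meet. Averaging Lemma~\ref{la1}
over all triples in $Z$ gives $\sum_{z\in Z}\mu_p(\HH_z)\leq t/3$.

All the sets $(K-z)\cup U$ with $z\in Z$ and $U\subset R$ belong to $\FF(K)$.
Using $q\geq\frac23$, $t\geq10$ and $\mu_p(\FF(K))\leq(t+3)p^{t+2}$, we obtain
\[
 \mu_p(\FF(K)\setminus\HH)\geq\frac{2t}3\,p^{t+2}q^2
 \geq\frac{t+3}5\,p^{t+2}\geq\frac15\,\mu_p(\FF(K)).
\]
Hence $\mu_p(\GG)=\mu_p(\HH)\leq\frac45\mu_p(\FF(K))\leq\frac45p^t$, a
contradiction.
\end{proof}

This proves Theorem~\ref{thm2}. \qed

\end{document}
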